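\documentclass[a4paper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\claim}[2]{\begin{equation}\mbox{\parbox{0.88\linewidth}{{\em #2}}}\label{#1}\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}
\title{Three-coloring graphs of girth five on surfaces.\\ A short proof of the linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kr\'al' and Thomas proved that a $4$-critical graph of girth at least five and Euler genus $g$
has $O(g)$ vertices. We give a short proof that uses no discharging and no topology beyond Euler's formula.
Apart from elementary facts, the only coloring result it quotes is Gallai's theorem on the low vertices of
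a critical graph.
\end{abstract}

\section{Introduction}

This paper concerns the obstructions to $3$-coloring a graph that is drawn on a surface and has no short cycles.
A graph is \emph{$4$-critical} if it is not $3$-colorable, but all its proper subgraphs are.
In the plane there are no such obstructions, as Gr\"otzsch~\cite{grotzsch} showed.

\begin{theorem}
A planar graph without triangles has a $3$-coloring.
\end{theorem}

On other surfaces one has to exclude $4$-cycles as well. Thomassen~\cite{thom-surf} proved that each surface
then carries only finitely many $4$-critical graphs, and Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt3} obtained the
following quantitative form of his result. Our aim is to prove it in a simpler way.

\begin{theorem}\label{thm:main}
For some absolute constant $C$, every $4$-critical graph of girth at least five and Euler genus $g$ has
at most $Cg$ vertices.
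\end{theorem}

The proof in~\cite{dkt3} is an induction over surfaces with precolored boundary cycles. It rests on the reducible
configurations and discharging of~\cite{dkt2}, and on a long analysis of cylinders that uses coloring theorems for the
torus~\cite{thom-torus} and the Klein bottle~\cite{tw}. A second proof, which also covers list coloring, is due to
Postle~\cite{postle-list}. He derives an isoperimetric inequality for cylinders from list-coloring theorems of
Thomassen and applies the theory of hyperbolic families~\cite{pt}.

We will instead count edges. Kostochka and Yancey~\cite{ky} proved that $3|E(G)|-5|V(G)|+2\ge 0$ for every $4$-critical
graph $G$. For graphs of girth at least five, Euler's formula bounds the same quantity from above by $5g$.
Theorem~\ref{thm:main} is therefore a consequence of the following statement, in which no surface appears.

\begin{theorem}\label{thm:density}
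There is a constant $C'$ such that every $4$-critical graph $G$ satisfies
$$|V(G)|\le C'\bigl(3|E(G)|-5|V(G)|+2+\tau(G)\bigr),$$
where $\tau(G)$ is the largest number of vertex-disjoint cycles of length at most four in $G$.
\end{theorem}

This route is Postle's. In \cite[Theorem~1.2]{postle5} he states the case $\tau(G)=0$ of Theorem~\ref{thm:density}
and says that the key to it is to keep track of $\tau$. For the proof he refers to a separate paper, of which
we know no publicly available version. The analogue for $5$-critical graphs is proved in~\cite{postle5} by discharging,
using the characterization~\cite{ky-brooks} of the graphs that attain the Kostochka--Yancey bound.
Liu and Postle~\cite{lp} used $\tau$ to improve that bound by an additive constant for girth five.
We take the reductions of Section~\ref{sec-red} from~\cite{ky}. From \cite{lp,postle5} we take the parameter $\tau$,
collapsible sets, weighted packings, and the device of proving a stronger inequality for all but some exceptional graphs.

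Let us describe where the simplification comes from. A theorem of Stiebitz~\cite{stiebitz}, which we reprove,
leads in a few lines to the Kostochka--Yancey bound. It also shows that a graph which nearly attains the bound and
has small $\tau$ has few edges at vertices of degree greater than four. Such a graph contains two adjacent vertices of degree
three that are far from all short cycles, and this is the only configuration we reduce. The reduction breaks the graph into
smaller $4$-critical graphs. The exceptional graphs have bounded size and contain triangles, so with one simple
exception they cannot arise at such a place when it matters, and we never have to classify them.

The price is an enormous constant, much larger than that of~\cite{dkt3}. We also obtain a linear bound for graphs
with precolored vertices (Corollary~\ref{cor:prec}), but not the particular face weights of~\cite{dkt3} or the
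list version of~\cite{postle-list}.

\section{Definitions}

Graphs are finite and simple; parallel edges created by identifying vertices are merged. A \emph{coloring} is a proper
$3$-coloring, and \emph{critical} means $4$-critical. We write $n(G)$, $e(G)$ and $c(G)$ for the numbers of vertices,
edges and components of $G$. The \emph{excess} of $G$ is
$$k(G)=3e(G)-5n(G)+2,$$
and for $R\subseteq V(G)$ we put $k(R)=k(G[R])$. A single vertex has excess $-3$, a triangle has excess $-4$, and
every other graph with two or three vertices has excess at most $-5$. A critical graph is \emph{tight} if its excess is zero.

Recall that a graph with no coloring has a critical subgraph, that a critical graph has minimum degree at least three,
and that it is not disconnected by deleting a clique. A vertex of a critical graph is \emph{low} if its degree is three.
An edge or a cycle is \emph{low} if all its vertices are. We need the following classical result of Gallai~\cite{gallai}.

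\begin{theorem}\label{thm:gallai}
In a critical graph, each block of the subgraph induced by the low vertices is a complete graph or an odd cycle.
\end{theorem}

Thus in a critical graph $G\ne K_4$ the low cycles are odd, induced and pairwise disjoint. Deleting the vertices of a low cycle $Q$
removes $2|Q|$ edges, and so
\begin{equation}\label{eq-del}
k(G-V(Q))=k(G)-|Q|.
\end{equation}

Let $G$ be critical and $R\subsetneq V(G)$. The \emph{boundary} of $R$ is the set of vertices of $R$ with a neighbor outside $R$.
If $|R|\ge 2$, then the boundary has at least two vertices, as $G$ is $2$-connected. The set $R$ is \emph{collapsible} if
every coloring of $G[R]$ is constant on the boundary.

\section{Reductions}\label{sec-red}

In this section we recall three ways, all used in~\cite{ky}, of producing smaller critical graphs from a given one.

\begin{lemma}\label{lem:red}
Let $G$ be a critical graph.
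\begin{itemize}
\item[{\rm (a)}] Let $R\subsetneq V(G)$, and let $s,t\in R$ be distinct vertices that have the same color in every coloring of $G[R]$.
Then $G[R]+st$ has a critical subgraph $K$ containing the edge $st$, and the set $R'=V(K)$ satisfies $k(R')\ge k(K)-3$.
\item[{\rm (b)}] Let $a$ and $b$ be non-adjacent neighbors of a low vertex $u$, and let $G'$ be obtained from $G-u$ by identifying $a$ and $b$
to a vertex $z$. Then $G'$ has a critical subgraph $W$ containing $z$, and the set $R'=(V(W)\setminus\{z\})\cup\{a,b,u\}$ satisfies
$k(R')\ge k(W)-4$.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly $G[R]+st$ has no coloring. Neither has $G'$, since a coloring of $G-u$ in which $a$ and $b$ agree extends to $u$.
Their critical subgraphs contain $st$ and $z$, respectively, since they cannot be proper subgraphs of $G$.
In (a), $G[R']$ contains $K-st$. In (b), $G[R']$ has two more vertices and at least two more edges than $W$.
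\end{proof}

The third reduction deals with the rest of the graph.

\begin{lemma}\label{lem:ext}
Let $G$ be a critical graph and let $R\subsetneq V(G)$ with $|R|\ge 4$. There exist a partition $Y_1,\ldots,Y_m$ of $V(G)\setminus R$ and
critical graphs $G_1,\ldots,G_m$, each with fewer vertices than $G$, with the following properties.
\begin{itemize}
\item[{\rm (a)}] The set $V(G_i)$ consists of $Y_i$ and a set $X_i$ of one, two or three new vertices, and $G_i-X_i\subseteq G$.
\item[{\rm (b)}] Each low vertex of $G$ outside $R$ is a low vertex of some $G_i$, and each low cycle of $G$ disjoint from $R$
is a low cycle of some $G_i$.
\item[{\rm (c)}] The number $d=k(G)-k(R)-\sum_{i=1}^m k(G_i)$ is at least $3m$. If $d=4$, then $G_1[X_1]$ is a triangle.
If $d=3$, then $R$ is collapsible, $|X_1|=1$, the graph $G_1$ arises from $G$ by identifying $R$ to a single vertex, and the vertices
outside $R$ have the same degrees in $G_1$ as in $G$.
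\end{itemize}
\end{lemma}
\begin{proof}
Let $R_0=R$. As long as $R_{i-1}\ne V(G)$, choose a coloring of $G[R_{i-1}]$, if possible not constant on the boundary of $R_{i-1}$.
Add a triangle $x_1x_2x_3$ to $G-R_{i-1}$ and join $x_j$ to each vertex that has a neighbor of color $j$ in $R_{i-1}$.
A coloring of the resulting graph would, after permuting the colors, yield one of $G$. Hence it has a critical subgraph $G_i$.
Let $X_i=V(G_i)\cap\{x_1,x_2,x_3\}$, $Y_i=V(G_i)\setminus X_i$ and $R_i=R_{i-1}\cup Y_i$.
We have $X_i\ne\emptyset$ since $G$ is critical, $Y_i\neq\emptyset$ since $n(G_i)\ge4$, and $n(G_i)<n(G)$ since $|R|\ge 4$.
This gives (a).

Every edge of $G_i$ with an end in $Y_i$ has its own \emph{representative} in $G[R_i]$: an edge within $Y_i$ represents itself, and
for an edge $yx_j$ we choose an edge from $y$ to a vertex of $R_{i-1}$ of color $j$. If $y\in Y_i$ is low in $G$, then all three edges
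of $G$ at $y$ are representatives, because $G_i$ has minimum degree at least three. So $y$ is low in $G_i$ and has all its neighbors in $R_i$.
In particular, a low cycle disjoint from $R$ is a low cycle of the first $G_i$ that it meets. This gives (b).

Let $r_i$ be the number of edges of $G[R_i]$ that have an end in $Y_i$ and are not representatives. Then
$k(R_i)-k(R_{i-1})=k(G_i)-k(G_i[X_i])+3r_i$, and therefore
$$d=\sum_{i=1}^m\bigl(3r_i-k(G_i[X_i])\bigr)\ge 3m.$$
If $d\le 4$, then $m=1$, $r_1=0$, and $G_1[X_1]$ is a single vertex for $d=3$ and a triangle for $d=4$.
When $d=3$, every edge leaving $R$ represents an edge at the only vertex of $X_1$. The chosen coloring of $G[R]$ is thus constant on the boundary,
so $R$ is collapsible, and (c) follows.
\end{proof}

\section{Vertices of degree three}\label{sec-low}

We begin with the theorem of Stiebitz~\cite{stiebitz}, in a form suited to induction.

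\begin{theorem}\label{thm:stiebitz}
If $L$ is a non-empty set of low vertices of a critical graph $G$, then $c(G-L)\le c(G[L])$.
\end{theorem}
\begin{proof}
We use induction on $|L|$, for all $G$ at once. The case $|L|=1$ holds as $G$ is $2$-connected. For $|L|\ge 2$, choose $u\in L$ that is
not a cutvertex of $G[L]$. If $u$ has neighbors in at most one component of $G-L$, then the claim for $L\setminus\{u\}$ implies the claim for $L$.
Hence, assume that $u$ has neighbors $a$ and $b$ in different components of $G-L$. Let $W$ and $z$ be as in Lemma~\ref{lem:red}(b), and let $L_1=L\cap V(W)$.

Each vertex of $L_1$ keeps all its three edges in $W$. Therefore $W[L_1]$ is a union of components of $G[L]$, say $j$ of them.
If $j=0$, then the connected graph $W-z$ lies in one component of $G-L$. One of $a$ and $b$ has no neighbor there, and so
$W$ is isomorphic to a subgraph of $G-u$, which is impossible. Thus both $L_1$ and $L_2=L\setminus L_1$ are non-empty.

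By induction, $c(W-L_1)\le j$. Consequently, the neighbors of $L_1$ meet at most $j+1$ components of $G-L$, and so $c(G-L)\le c(G-L_2)+j$.
By induction again, $c(G-L_2)\le c(G[L_2])=c(G[L])-j$.
\end{proof}

Krivelevich~\cite{kriv} combined the theorems of Gallai and Stiebitz to count the edges of critical graphs. The next lemma is a count of the same kind. Let
$$\sigma(G)=\sum_{v\in V(G)}\max(\deg v-4,0).$$

\begin{lemma}\label{lem:count}
A critical graph $G\ne K_4$ has at least $\sigma(G)+2-k(G)$ low cycles.
\end{lemma}
\begin{proof}
Let $L$ and $H$ be the subgraphs induced by the low vertices and by the other vertices, and let $y$ be the number of low cycles.
Adding the equalities $e(G)=3n(L)-e(L)+e(H)$ and $2e(G)=3n(L)+4n(H)+\sigma(G)$, we get
$$k(G)-2=\sigma(G)+\bigl(n(L)-e(L)\bigr)-\bigl(n(H)-e(H)\bigr).$$
The low cycles are disjoint, so $n(L)-e(L)=c(L)-y$. Moreover, $n(H)-e(H)\le c(L)$. Indeed, the left side is negative if $L$ is null, and otherwise it is
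at most $c(H)\le c(L)$ by Theorem~\ref{thm:stiebitz}. Hence $k(G)-2\ge\sigma(G)-y$.
\end{proof}

On the other hand, low cycles other than triangles force positive excess. The following statement includes the bound of Kostochka and Yancey.

\begin{theorem}\label{thm:ky}
If a critical graph $G$ has $q(G)$ low cycles of length at least five, then $k(G)\ge 2q(G)$. In particular, $k(G)\ge 0$.
\end{theorem}
\begin{proof}
We use induction on $n(G)$. The claim holds for $K_4$, and by Lemma~\ref{lem:count} it holds when there is no low cycle.
So let $Q$ be a low cycle of $G\ne K_4$. The set $V(G)\setminus V(Q)$ is collapsible, since a cycle can be colored from lists of size two that are not all equal.
If its boundary is a single vertex, then $G$ is a wheel with rim $Q$, and $k(G)=|Q|-3\ge 2=2q(G)$.

Otherwise, let $s$ and $t$ be distinct boundary vertices. By Lemma~\ref{lem:red}(a), the graph $(G-V(Q))+st$ has a critical subgraph $G_0$ whose vertex set $R$ satisfies
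$k(R)\ge k(G_0)-3$. Lemma~\ref{lem:ext} applied to $R$ gives $k(G)\ge\sum_{i=0}^m k(G_i)$. By induction, it suffices to check that every low cycle of $G$ is a low cycle of
one of $G_0,\ldots,G_m$. For cycles disjoint from $R$, such as $Q$, this is Lemma~\ref{lem:ext}(b). Since $s$ and $t$ have neighbors in $Q$, a low vertex of $G$ in $R$
has degree at most three in $(G-V(Q))+st$, and so all its edges in this graph belong to $G_0$. A low cycle that meets $R$ is disjoint from $Q$, and hence it is a low cycle of $G_0$.
\end{proof}

Let us record two consequences; for the second, compare \cite[Propositions 2.1 and~2.2]{lp}.

\begin{corollary}\label{cor:low}
Let $G$ be a critical graph.
\begin{itemize}
\item[{\rm (a)}] We have $\sigma(G)\le 2k(G)+\tau(G)$.
\item[{\rm (b)}] Suppose that $G$ is tight. If $G\neq K_4$, then $G$ has two disjoint low triangles. If $X$ is a single vertex or the vertex set of a triangle, then
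some low triangle of $G$ is disjoint from $X$, unless $G=K_4$ and $|X|=3$.
\end{itemize}
\end{corollary}
\begin{proof}
Both parts are clear for $K_4$, so let $G\ne K_4$. There are at most $\tau(G)$ low triangles, and at most $k(G)/2$ other low cycles by Theorem~\ref{thm:ky}.
Lemma~\ref{lem:count} now gives (a), as well as two low triangles when $G$ is tight. Two triangles through a low vertex share an edge, so $X$ cannot meet two disjoint low triangles.
\end{proof}

\section{$(\le\!4)$-cycles in tight graphs}\label{sec-tight}

There are arbitrarily large tight graphs with only four triangles~\cite{tw}. We now show that large tight graphs do have many disjoint $(\le\!4)$-cycles.

\begin{lemma}\label{lem:tight}
Every tight graph $G$ has at most $2^{5\tau(G)}$ vertices.
\end{lemma}
\begin{proof}
A \emph{diamond} is a copy of $K_4$ with one edge removed. A \emph{packing} is a set of vertex-disjoint subgraphs, each a diamond or a $(\le\!4)$-cycle.
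Give value $5$ to a diamond, $4$ to a low triangle and $3$ to any other $(\le\!4)$-cycle, and let $\nu(G)$ be the largest total value of a packing in $G$.
Since $\nu(G)\le5\tau(G)$, it suffices to prove $n(G)\le 2^{\nu(G)}$, which we do by induction on $n(G)$. As $\nu(K_4)=5$, we can assume that $G\ne K_4$.

Choose a smallest set $R\subsetneq V(G)$ with $|R|\ge2$ and $k(R)\ge-3$. The complement of a low triangle is such a set, by Corollary~\ref{cor:low}(b) and (\ref{eq-del}).
Necessarily $|R|\ge4$. Apply Lemma~\ref{lem:ext} to $R$. By Theorem~\ref{thm:ky} we have $3\le d=-k(R)-\sum_i k(G_i)\le 3$. Hence $k(R)=-3$, the set $R$ is collapsible,
and identifying $R$ to a vertex $z$ gives a tight graph $G_1$ without changing the other degrees.

Let $s$ and $t$ be distinct boundary vertices of $R$, and let $K$ be a critical subgraph of $G[R]+st$. By Lemma~\ref{lem:red}(a) and the minimality of $R$, we have $V(K)=R$.
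Since $k(K)\ge0=k(G[R]+st)$, it follows that $K=G[R]+st$ and that $K$ is tight.

\claim{cl-low}{If $K\ne K_4$, then every low triangle $T$ of $K$ avoids the boundary of $R$, and so it is a low triangle of $G$.}
\begin{subproof}
Note that $|R|\ge6$ by Corollary~\ref{cor:low}(b), and let $R'=R\setminus V(T)$. If $T$ contains $s$ or $t$, then $G[R']=K-V(T)$ has excess $-3$ by (\ref{eq-del}), contrary to the choice of $R$.

Suppose then that $T=v_1v_2v_3$ avoids $s$ and $t$, and that $v_3$ is in the boundary. Let $v_i'$ be the neighbor of $v_i$ in $R'$.
We have $v_1'\ne v_2'$, since otherwise four vertices of $R$ would span a diamond, which has excess $-3$. By Lemma~\ref{lem:red}(a) and the minimality of $R$,
some coloring of $G[R']$ gives $v_1'$ and $v_2'$ different colors. Color $v_3$ differently from $v_3'$ and from $s$. Each of $v_1$ and $v_2$ has a color available,
and they are not both restricted to the same single color. We obtain a coloring of $G[R]$ in which $v_3$ and $s$ differ, although $R$ is collapsible.
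\end{subproof}

Since $n(G)<n(K)+n(G_1)$, it remains to show that $\nu(K)<\nu(G)$ and $\nu(G_1)<\nu(G)$.

If $K=K_4$, then $\nu(K)=5<8\le\nu(G)$. Otherwise, take an optimal packing in $K$. If the edge $st$ belongs to a cycle of the packing, discard that cycle; its value is $3$ by (\ref{cl-low}).
If $st$ belongs to a diamond of the packing, replace the diamond by one of its cycles that avoids this edge. By (\ref{cl-low}), the result is a packing contained in $G[R]$ whose value in $G$ is at least $\nu(K)-3$.
By Corollary~\ref{cor:low}(b), $G_1$ has a low triangle avoiding $z$. Adding it shows that $\nu(G)>\nu(K)$.

Next, take an optimal packing in $G_1$, and let $F$ be its member containing $z$, if there is one. The other members lie in $G-R$ and keep their values in $G$, so we only need to replace $F$ by something of larger value.
\begin{itemize}
\item If $K\ne K_4$, use two disjoint low triangles of $K$, whose total value is $8$ by (\ref{cl-low}).
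\item If $K=K_4$ and $F$ is a cycle or does not exist, use the diamond $G[R]$.
\item Let $K=K_4$ and let $F$ be a diamond. The boundary of $R$ is independent, so it equals $\{s,t\}$, and each edge of $F$ at $z$ ends in $s$ or $t$ in $G$.
Either $F-z$ is a triangle, or $z$ has three edges in $F$. In the latter case two of them end in the same vertex of $R$, and these two lie in a common cycle of $F$.
Thus some cycle of $F$ is a cycle of $G$ that meets $R$ in at most one vertex, which is $s$ or $t$. Use this cycle and a triangle of $G[R]$ disjoint from it, of total value at least $6$.\qedhere
\end{itemize}
\end{proof}

\section{Graphs of small excess}\label{sec-main}

Let $\ell(G)$ be the number of low vertices of a critical graph $G$. We define the \emph{weight} of $G$ as
$$w(G)=100k(G)+4\tau(G)-3\sigma(G).$$
The last term allows a new vertex of degree six to pay for a new short cycle. Corollary~\ref{cor:low} gives
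\begin{equation}\label{eq-lower}
w(G)\ge 94k(G)+\tau(G)\ge1,
\end{equation}
and since $\sigma(G)=2e(G)-4n(G)+\ell(G)$, we can also write
\begin{equation}\label{eq-weight}
w(G)=98k(G)+4\tau(G)+2n(G)-3\ell(G)+4.
\end{equation}

Let $N=2^{200}$ and $M=3^{N+9}$. We call a critical graph \emph{exceptional} if its weight is at most $40$. By (\ref{eq-lower}) and Lemma~\ref{lem:tight},
an exceptional graph is tight and has at most $N$ vertices. Theorem~\ref{thm:density}, with $C'=100M$, is implied by the following stronger statement.

\begin{theorem}\label{thm:gen}
Every critical graph $G$ satisfies $n(G)\le Mw(G)$. If $G$ is not exceptional, then $n(G)\le M(w(G)-40)$.
\end{theorem}
\begin{proof}
Exceptional graphs satisfy the first inequality, as $N\le M$. Let $G$ be a counterexample with the fewest vertices, and write $n$, $e$, $k$, $\ell$, $\tau$, $\sigma$ and $w$ for its parameters.
Then $w\ge41$ and $n>M(w-40)\ge Mw/41>200\cdot 3^Nw$.

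\claim{cl-far}{There is a low edge $uv$ such that the vertices at distance at most $N$ from $\{u,v\}$ have degree at most four and span no $(\le\!4)$-cycle.}
\begin{subproof}
Let $Z$ consist of the vertices of degree at least five and the vertices of $\tau$ disjoint $(\le\!4)$-cycles. Then $Z$ meets every $(\le\!4)$-cycle, and the degrees of its vertices sum to at most
$5\sigma+16\tau\le10k+21\tau\le21w$. All other degrees are at most four, so at most $21\cdot3^Nw$ vertices are within distance $N$ of $Z$. They are incident with at most $63\cdot 3^Nw$ low edges.
On the other hand, $\ell\ge4n-2e$ and $3e\le 5n+k$, so the number of low edges is at least
$$3\ell-e\ge12n-7e\ge(n-7k)/3>63\cdot3^Nw.$$
Hence some low edge has both ends at distance more than $N$ from $Z$.
\end{subproof}

Let $a,b$ be the other neighbors of $u$, and let $a',b'$ be the other neighbors of $v$. By (\ref{cl-far}), these four vertices are distinct, $a$ and $b$ are non-adjacent, and $u$ is the only common neighbor of $a$ and $b$.
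Exchanging $u$ and $v$ if necessary, we can assume that
\claim{cl-sym}{if $a'$ and $b'$ both have degree four, then so do $a$ and $b$.}

Let $G'$, $z$, $W$ and $R'$ be as in Lemma~\ref{lem:red}(b). The vertex $v$ has degree two in $G'$. Hence $v\notin R'$, and $u$ is in the boundary of $R'$.
We define a critical graph $G_0$ and a set $R\subseteq R'$ as follows.
\begin{itemize}
\item[(A)] If $R'$ is not collapsible, let $G_0=W$ and $R=R'$. Then $k(R)\ge k(G_0)-4$.
\item[(B)] If $R'$ is collapsible, let $t\ne u$ be another of its boundary vertices, let $G_0$ be a critical subgraph of $G[R']+ut$ as in Lemma~\ref{lem:red}(a), and let $R=V(G_0)$. Then $k(R)\ge k(G_0)-3$.
\end{itemize}
Apply Lemma~\ref{lem:ext} to $R$. All of $G_0,\ldots,G_m$ have fewer vertices than $G$, and so they satisfy the theorem. Let
$$\delta=k-\sum_{i=0}^mk(G_i).$$
In case (A) we have $\delta\ge d-4$ and $d\ge4$, and in case (B) we have $\delta\ge d-3$. As $d\ge3m$, it follows in both cases that $\delta\ge m-1\ge0$.

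Let us compare the other parameters. We have
$$n-1\le\sum_{i=0}^m n(G_i)\le n+3m,\qquad \sum_{i=0}^m\tau(G_i)\le\tau+3m+1,\qquad\sum_{i=0}^m\ell(G_i)\ge\ell-3.$$
The first bounds hold since $|R|-2\le n(G_0)\le|R|$ and $1\le|X_i|\le3$. The second holds since deleting $X_1,\ldots,X_m$ and one vertex of $G_0$, namely $z$ in case (A) and $u$ in case (B),
leaves vertex-disjoint subgraphs of $G$. The third holds since every low vertex of $G$ is low in some $G_i$, except possibly $u,a,b$ in case (A) and $u,t$ in case (B).
Substituting into (\ref{eq-weight}), we get
\begin{equation}\label{eq-sum}
\sum_{i=0}^m w(G_i)\le w-98\delta+22m+13\le w+35-76\delta.
\end{equation}

If $\delta\ge1$, then $n\le1+M\sum_i w(G_i)\le1+M(w-41)$, a contradiction. Therefore $\delta=0$, and so $m=1$ and $d\le4$. By Lemma~\ref{lem:ext}(c), $G_1[X_1]$ is a single vertex or a triangle.

\claim{cl-g0}{The graph $G_0$ is not exceptional.}
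\begin{subproof}
Otherwise $G_0$ is tight and has at most $N$ vertices. By Corollary~\ref{cor:low}(b), it has a triangle avoiding $z$ in case (A), or avoiding $u$ in case (B). This is a triangle of $G$.
In case (A) its vertices are within distance $N-1$ of $\{a,b\}$. In case (B) they are within distance $N-1$ of $u$, as $G_0-ut$ is a connected subgraph of $G$. Both contradict (\ref{cl-far}).
\end{subproof}

If $G_1$ is not exceptional either, then (\ref{eq-sum}) gives $n\le1+M(w+35-80)$, a contradiction. Thus $G_1$ is tight and has at most $N$ vertices.
The graph $G_1-X_1$ is a connected subgraph of $G$ containing $v$, and so by (\ref{cl-far}) it has no triangle. By Corollary~\ref{cor:low}(b), we have $G_1=K_4$ and $|X_1|=3$.
Hence $R=V(G)\setminus\{v\}$ and $d=4$. As $\delta=0$, we are in case (A) and $k(W)=k$.

Now $W$ is a spanning subgraph of $G'-v$. The latter graph has $n-3$ vertices and $e-5$ edges, so its excess is also $k$, and thus $W=G'-v$.
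The vertices $a'$ and $b'$ have each lost an edge, and therefore they have degree four in $G$. By (\ref{cl-sym}), so do $a$ and $b$, and $z$ has degree six in $W$.
It follows that $\sigma(W)=\sigma+2$. Since $\tau(W)\le\tau+1$, we have $w(W)\le w-2$. By (\ref{cl-g0}),
$$n=n(W)+3\le M(w-42)+3\le M(w-40),$$
which is the final contradiction.
\end{proof}

\section{Graphs on surfaces}

The embedding is used only in the following computation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a critical graph of girth at least five embedded in a surface of Euler genus $g$. Every face has length at least five, so there are at most $2e(G)/5$ faces.
Euler's formula gives $3e(G)\le5(n(G)+g-2)$, that is, $k(G)\le5g-8$. Since $\tau(G)=0$, Theorem~\ref{thm:gen} yields $n(G)\le100Mk(G)\le500Mg$.
\end{proof}

Let us remark that precolored vertices require no new idea. Below, $C=500M$.

\begin{corollary}\label{cor:prec}
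Let $G$ be a graph of Euler genus $g$, and let $S\subseteq V(G)$ be such that all $(\le\!4)$-cycles of $G$ lie in $G[S]$. Suppose that for each vertex $v\notin S$, some coloring of $G[S]$ extends to $G-v$ but not to $G$.
Then $|V(G)\setminus S|\le C(g+|S|)$.
\end{corollary}
\begin{proof}
Whenever $S\subseteq R\subsetneq V(G)$, some coloring of $G[R]$ does not extend to $G$. With such colorings, carry out the construction from the proof of Lemma~\ref{lem:ext}, starting from $R_0=S$.
If some $X_i$ is empty, then $G_i\subseteq G-S$. In that case $G_i$ contains every vertex $v\notin S$, since $G-v$ has a coloring, and Theorem~\ref{thm:main} applies to $G_i$.

Otherwise, $\sum_i(k(G_i)+3)\le k(G)-k(S)$ as before. Since $\tau(G_i)\le3$, Theorem~\ref{thm:gen} gives $|Y_i|\le100M(k(G_i)+3)$.
The edges outside $G[S]$ form a graph of girth at least five, so there are at most $5(n(G)+g)/3$ of them. Hence $k(G)-k(S)\le5(g+|S|)$, and the bound follows by summing over $i$.
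\end{proof}

\end{document}
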